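\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\les}{\lessapprox}

\title{Spectral projectors on tori below Landau's threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain and Rydin Myerson conjectured the size of the $L^2\to L^p$ norm of the projector onto a spectral window of width $\delta$ around $\lambda$ on a flat torus. For every torus of dimension $d\geq4$ and every $p$, we prove their conjecture, up to a factor $\lambda^\epsilon$, when $\delta\geq\lambda^{-1+\frac{8}{5d+1}}$. We also obtain new ranges in dimension three, for large $p$, and for uniform resolvent bounds.
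\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on flat tori}

\subsubsection{The problem}
Let $\Gamma\subset\R^d$ be any lattice, $\Gamma^*$ its dual, and $\T=\R^d/\Gamma^*$. We scale the Laplacian so that $-\Delta$ multiplies $e^{2\pi ik\cdot x}$ by $|k|^2$ for $k\in\Gamma$. Given $\lambda\geq2$ and $\lambda^{-1}\leq\delta\leq1$, let $P_{\lambda,\delta}$ be the orthogonal projector onto the frequencies in the shell
$$
S=\{\xi\in\R^d:\ ||\xi|-\lambda|\leq\delta\}.
$$
Set
$$
p_{ST}=\frac{2(d+1)}{d-1},\qquad p^*=\frac{2d}{d-2},\qquad \sigma(p)=d-1-\frac{2d}{p}.
$$
Germain and Rydin Myerson~\cite{GM} conjectured that, for $2\leq p\leq\infty$,
\begin{equation}\label{conj}
\boxed{\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim(\lambda\delta)^{\frac{d-1}{2}\left(\frac12-\frac1p\right)}+\lambda^{\sigma(p)/2}\delta^{1/2},}
\end{equation}
and showed that both terms are needed. We say that \eqref{conj} holds \emph{with $\epsilon$-loss} if it holds with an extra factor $C_\epsilon\lambda^\epsilon$ for each $\epsilon>0$.

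\subsubsection{Known results on arbitrary tori}
The case $\delta=1$ is due to Sogge~\cite{Sogge}. For $p=\infty$ the problem is to count lattice points, and Landau's classical estimate settles it for $\delta\geq\lambda^{-\frac{d-1}{d+1}}$. We call this value \emph{Landau's threshold}. See \cite{GM} for the many later improvements in the lattice point problem.

For $p\leq p_{ST}$, the conjecture with $\epsilon$-loss was deduced in \cite{GM} from the decoupling theorem of Bourgain and Demeter~\cite{BD}. Pezzi~\cite{P1} removed the loss when $\delta\geq\lambda^{-1+\gamma}$, $\gamma>0$. For $p_{ST}<p<\infty$ and $d\geq4$, the best range we know of comes from \cite[Theorem~6.1]{GM}, the loss being removed in its interior in \cite{GMP}. At $p=p^*$ this range is
\begin{equation}\label{old}
\delta\geq\lambda^{-1+\frac{2d}{5d-4}}.
\end{equation}
It stops short of Landau's threshold, and never reaches $\lambda^{-3/5}$.

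\subsubsection{Known results in dimensions 2 and 3}
Here the conjecture with $\epsilon$-loss is known for all $p$ down to Landau's threshold, by Demeter--Germain~\cite{DG} for $d=2$ and Germain--Rydin Myerson--Pezzi~\cite{GMP} for $d=3$. Both papers go further for some $p$. For $d=3$ and $5\leq p\leq49$, the range in \cite{GMP} ends at the threshold $\lambda^{-1/2}$, even on the standard torus.

\subsubsection{Known results on special tori}
For $\Gamma=\Z^d$ and $\delta=\lambda^{-1}$, \eqref{conj} with $\epsilon$-loss is Bourgain's conjecture on eigenfunctions~\cite{B}. It is proved in \cite{BD} for $d\geq4$ and $p\geq\frac{2(d-1)}{d-3}$, and without loss by Pezzi~\cite{P2} for $d\geq5$ and $p>\frac{2d}{d-4}$. These results extend to all $\delta$, but they rely on the circle method and so on the arithmetic of $\Z^d$. Generic tori are studied in \cite{GM2}.

\subsubsection{Known results on resolvents}
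Dos Santos Ferreira, Kenig and Salo~\cite{DKS} proved on every compact manifold of dimension $d\geq3$ that
\begin{equation}\label{res}
\|(\Delta+(x+iy)^2)^{-1}\|_{L^{(p^*)'}\to L^{p^*}}\lesssim1
\end{equation}
for $|y|\geq1$. On the standard torus, Bourgain--Shao--Sogge--Yao~\cite{BSSY} enlarged this region, and Hickman~\cite{H} reached $|y|\geq x^{-\frac13-\frac{d}{3(21d^2-d-24)}+\epsilon}$ for $x\geq1$.

\subsection{Results}
All the statements below hold for every lattice $\Gamma$, with constants depending on $\Gamma$.

\begin{thm}[The case $d\geq4$]\label{thmall}
If $d\geq4$, then \eqref{conj} holds with $\epsilon$-loss for all $2\leq p\leq\infty$ and
$$
\delta\geq\lambda^{-1+\frac{8}{5d+1}}.
$$
\end{thm}

\begin{thm}[The case $d=3$]\label{thm3}
If $d=3$, then \eqref{conj} holds with $\epsilon$-loss for all $2\leq p\leq\infty$ and $\delta\geq\lambda^{-70/139}$.
\end{thm}

\begin{thm}[The case $p\geq p^*$]\label{thmlarge}
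If $d\geq4$, $p\geq p^*$ and $\lambda^{-1}\leq\delta\leq1$, then
$$
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_\epsilon\lambda^\epsilon\Big(\lambda^{\sigma(p)/2}\delta^{1/2}+\lambda^{\frac{d-1}{3}\left(1-\frac{p_{ST}}{p}\right)}\Big).
$$
In particular, if $d\geq5$ and $p\geq\frac{2(d-2)}{d-4}$, then \eqref{conj} holds with $\epsilon$-loss for all $\delta\geq\lambda^{-1}$.
\end{thm}

\begin{thm}[Bounds without loss]\label{thmres}
Let $d\geq4$ and $\gamma>0$. Then, with constants depending on $\gamma$, the bound \eqref{res} holds for $x\geq1$ and $|y|\geq x^{-1+\frac{4}{3d}+\gamma}$, and \eqref{conj} holds for $p\geq p^*$ and $\delta\geq\lambda^{-1+\frac4{3d}+\gamma}$.
\end{thm}

These theorems compare with earlier work as follows.
\begin{itemize}
\item Theorems~\ref{thmall} and~\ref{thm3} pass Landau's threshold for all $p$ at once, in every dimension $d\geq3$. As $d\to\infty$ our exponent tends to the conjectured value $-1$, while that in \eqref{old} tends to $-\frac35$.
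\item At $\delta=\lambda^{-1}$, Theorem~\ref{thmlarge} proves the analogue of Bourgain's conjecture on every torus for $d\geq5$ and $p\geq\frac{2(d-2)}{d-4}$. This includes $p=4$ once $d\geq6$. It does not improve on \cite{BD} for eigenfunctions of the standard torus, and the full conjecture \eqref{conj} remains open.
\item The region in Theorem~\ref{thmres} is larger than those given by \cite{H} and \eqref{old}, for the standard torus as well.
\end{itemize}

As in \cite{GM,DG,GMP}, we cut the shell into caps and distinguish those with many lattice points from those with few. There are three new ingredients. Theorem~\ref{thmdec} is a decoupling inequality in which the cost of a cap is determined by a shortest lattice vector; it takes the place of the cap count in \cite[Theorem~4.1]{GM}. Theorem~\ref{thmmany} adds an $L^2$ argument of Kakeya type for caps whose lattice points fill a hyperplane. Theorem~\ref{thmconc} limits concentration on small sets, by widening the spectral window by an amount which depends on how clustered the set is.

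We borrow Lemma~\ref{lemunique} from the method of Eskin, Margulis and Mozes~\cite{EMM}, and our treatment of Weyl sums from Buterus, G\"otze, Hille and Margulis~\cite{BGHM}. The splitting of kernels into local and global parts follows \cite{BSSY,H}. Using kernel bounds for large values and decoupling for small ones follows \cite{BD,GMP}.

\section{Notation}

We assume that $d\geq3$ and that $\lambda$ is large. We write $A\les B$ if $A\lesssim_\epsilon\lambda^\epsilon B$ for every $\epsilon>0$, and call a quantity \emph{negligible} if it is $O_J(\lambda^{-J})$ for every $J$. Constants may depend on $\Gamma$ but are uniform in $p$. The torus has measure $1$, $e(t)=e^{2\pi it}$, and $\Op(m)$ is the Fourier multiplier with symbol $m$. By the Cauchy--Schwarz inequality, $|m|\leq m'$ implies $\|\Op(m)\|_{p'\to p}\leq\|\Op(m')\|_{p'\to p}$.

Put
$$
L=\sqrt{\lambda\delta},\qquad D=\frac\lambda L,\qquad v=\frac{L^d}{D},\qquad \alpha=1-\frac2p,\qquad\beta=1-\frac{p_{ST}}p.
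$$
Then $(d+1)\alpha-2=(d-1)\beta$, and Landau's threshold is $v=1$. The squares of the two terms in \eqref{conj} are
\begin{equation}\label{terms}
L^{(d-1)\alpha}\qquad\text{and}\qquad\delta\lambda^{\sigma(p)}=D^{(d-1)\beta}v^\alpha.
\end{equation}
A bound by the first term passes to smaller $p$ by interpolation with $L^2$. A bound by the second passes to larger $p$ by Bernstein's inequality.

For $\ell=2^jL\leq\lambda$ with $j\geq0$, an \emph{$\ell$-cap} is a nonempty intersection of $\Gamma\cap S$ with a cube of the grid $\ell\Z^d+[0,\ell)^d$. A \emph{cap} is an $L$-cap. We fix a point $k_\tau$ in each $\ell$-cap $\tau$, and write $f_\tau$ for the part of $f$ with frequencies in $\tau$.

For a family $\F$ of caps, $P_\F$ projects onto their union. For $E\subset\T$ let
$$
\kappa_\F(E)=\|\mathbf 1_EP_\F\|_{2\to2}^2=\sup\{\|P_\F g\|_2^2:\ \|g\|_2=1,\ g=0\text{ off }E\}.
$$
We drop the subscript when $\F$ contains all caps. For $A\geq1$,
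\begin{equation}\label{restricted}
\|P_\F\|_{2\to p}^2\les A\quad\Longleftrightarrow\quad\kappa_\F(E)\les A|E|^\alpha\ \text{ for all }E.
\end{equation}
One direction is H\"older's inequality. For the other, take $\|f\|_2=1$ and test on the $O(\log\lambda)$ sets where $|P_\F f|\sim2^j\geq1$. Finally, for $p\geq p_{ST}$, a weighted geometric mean gives
\begin{equation}\label{mean}
\min\big\{(N|E|)^{\frac2{d+1}},\,A|E|\big\}\leq N^{\alpha-\beta}A^\beta|E|^\alpha.
\end{equation}

\section{Decoupling with arithmetic weights}

\subsection{Two tools}
We use the theorem of Bourgain and Demeter in three forms.

\begin{lem}\label{lemBD}
Let $1\leq\ell\leq\lambda$ and $\Sigma=\{\xi:||\xi|^2-\lambda^2|\leq C\ell^2\}$. Let $B_1,\dots,B_n$ be boundedly overlapping balls of radius $C\ell$, and let $f_j$ be a function on $\T$ with frequencies in $\Sigma\cap B_j$.
\begin{enumerate}
\item[(i)] If $p\geq p_{ST}$, then $\|\sum f_j\|_p^2\les n^\beta\sum\|f_j\|_p^2$.
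\item[(ii)] If all the frequencies lie within $C\ell$ of a hyperplane through the origin and $2\leq p\leq p^*$, then $\|\sum f_j\|_p^2\les\sum\|f_j\|_p^2$.
\item[(iii)] If $T_j$ is convolution with $f_j$ and $p=p_{ST}$, then $\|\sum T_j\|_{p'\to p}\les\max_j\|T_j\|_{p'\to p}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=p_{ST}$, (i) is \cite[Theorem~1.1]{BD}, transferred to the torus as in \cite[Section~5]{GM}. Let $\Pi_j$ be a smooth multiplier equal to $1$ on $\Sigma\cap B_j$ and adapted to a box of size $\sim\ell^2/\lambda\times\ell\times\dots\times\ell$. These are uniformly bounded on $L^\infty$. Hence the map $(g_j)\mapsto\sum\Pi_jg_j$ from $\ell^2L^p$ to $L^p$ has norm $\les1$ for $p=p_{ST}$ and $\lesssim n^{1/2}$ for $p=\infty$. Interpolation gives (i). Using this map and its adjoint in $\sum T_j=\sum\Pi_jT_j\Pi_j$ gives (iii).

In (ii), the projections of the frequency supports to the hyperplane satisfy the hypotheses in dimension $d-1$, where decoupling holds for $2\leq p\leq p^*$. Apply it on each translate of the hyperplane in $\R^d$, integrate in the remaining variable using Minkowski's inequality, and transfer to $\T$.
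\end{proof}

Given a lattice in a Euclidean space, call a subspace $V$ \emph{rational} if it is spanned by lattice vectors. Let $h(V)$ be the covolume of the lattice points in $V$, with $h(0)=1$.

\begin{lem}\label{lemunique}
Let $c,U>0$ and $M\geq1$. Suppose that $h(V)\geq cU^iM^{i^2}$ for every $i\geq0$ and every rational $V$ of dimension $i$. Then in each dimension $i$ at most one rational $V$ has $h(V)<cU^iM^{i^2+1}$.
\end{lem}

\begin{proof}
If $V\neq V'$ were two of them, $V\cap V'$ and $V+V'$ would have dimensions $i-a$ and $i+a$ with $a\geq1$. The inequality $h(V\cap V')h(V+V')\leq h(V)h(V')$ of \cite[Lemma~5.6]{EMM} would then give $M^{2a^2}<M^2$.
\end{proof}

\subsection{The lattice attached to a cap}
Following \cite[Section~4]{GM}, we attach a norm to each $\ell$-cap $\tau$:
$$
|x|_\tau^2=|x|^2+\ell^{-2}(x\cdot k_\tau)^2.
$$
Let $h$ and $h_\tau$ denote covolumes in $\Gamma$ for the usual norm and for this one. If $\pi_V$ is the orthogonal projection onto $V$, then
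\begin{equation}\label{covol}
h_\tau(V)=h(V)\big(1+\ell^{-2}|\pi_Vk_\tau|^2\big)^{1/2}\sim h(V)\big(1+\ell^{-1}|\pi_Vk|\big)\qquad\text{for every }k\in\tau.
\end{equation}

Now let $\theta$ be a cap and $R_\theta=\{x:|x|_\theta\leq C_0L\}$. For $k\in\theta$ we have
$$
2k_\theta\cdot(k-k_\theta)=|k|^2-|k_\theta|^2-|k-k_\theta|^2=O(L^2),
$$
so we can fix $C_0$ such that $\theta-k_\theta\subset\frac14R_\theta$. Put
$$
N_\theta=\#(\Gamma\cap R_\theta)\geq\#\theta,\qquad U_\theta=\min_{u\in\Gamma\setminus\{0\}}|u|_\theta.
$$
Let $V_\theta$ be the span of $\Gamma\cap R_\theta$, and call $r=\dim V_\theta$ the \emph{rank} of $\theta$. If $U_1\leq\dots\leq U_d$ are the successive minima of $\Gamma$ for $|\cdot|_\theta$, then $N_\theta\sim L^r/(U_1\cdots U_r)$. By Minkowski's second theorem \cite[Chapter~VIII]{C}, it follows that
\begin{equation}\label{mink}
1\lesssim U_\theta\lesssim D^{1/d},\qquad N_\theta\sim\frac{L^r}{h_\theta(V_\theta)}\lesssim\Big(\frac L{U_\theta}\Big)^r.
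\end{equation}
In particular $N_\theta\sim v$ if $r=d$. We fix $C_1\geq1$ so that, when $v\leq1$, every cap with $N_\theta>C_1$ has rank between $1$ and $d-1$.

\subsection{The weighted inequality}

\begin{thm}\label{thmdec}
If $f=P_{\lambda,\delta}f$ and $p_{ST}\leq p\leq p^*$, then
$$
\|f\|_p^2\les\sum_\theta U_\theta^{d(d-1)\beta}\|f_\theta\|_p^2.
$$
\end{thm}

When $U_\theta\sim D^{1/d}$ the weight is the usual decoupling constant $D^{(d-1)\beta}$. The gain is for caps with a shorter vector.

\begin{proof}
Fix $\epsilon>0$, a power of two $K\sim\lambda^\epsilon$, and $M=K^{d+1}$. For an $\ell$-cap $\tau$ define
$$
\U(\tau)=\min_{V\neq0}M^{-\dim V}h_\tau(V)^{1/\dim V},
$$
the minimum being over rational subspaces. Then $\U(\tau)\gtrsim M^{-d}$, and $\U(\theta)\leq U_\theta$ for caps $\theta$. We claim that if $\tau$ is a $K\ell$-cap and $\tau'$ runs over the $\ell$-caps in $\tau$, then
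\begin{equation}\label{step}
\U(\tau)^{d(d-1)\beta}\|f_\tau\|_p^2\les\sum_{\tau'}\U(\tau')^{d(d-1)\beta}\|f_{\tau'}\|_p^2.
\end{equation}
Granting this, split $f$ by the triangle inequality into $O(K^d)$ pieces at a scale $K^jL\in(\lambda/K,\lambda]$. Then apply \eqref{step} $O(1/\epsilon)$ times, with a loss $O_\epsilon(\lambda^{\epsilon^2})$ each time. This gives the theorem with a total loss $\lambda^{O(\epsilon)}$.

\subsubsection*{Step 1: few subspaces occur}
By \eqref{covol}, for every rational $V$,
\begin{equation}\label{ratio}
h_{\tau'}(V)/h_\tau(V)\sim\min\{1+\ell^{-1}|\pi_Vk_{\tau'}|,\,K\}.
\end{equation}
Thus $\U(\tau')\lesssim K\U(\tau)$. Choose a minimizer $V$ for $\tau'$, of dimension $i$ say. Then
$$
h_\tau(V)\lesssim h_{\tau'}(V)=\U(\tau')^iM^{i^2}\lesssim K^d\,\U(\tau)^iM^{i^2}.
$$
Since $K$ is large, Lemma~\ref{lemunique} applies to $h_\tau$ with $c=1$ and $U=\U(\tau)$. It shows that at most $d$ subspaces $V$ occur as $\tau'$ varies.

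Let $y$ be the largest power of two not exceeding the right-hand side of \eqref{ratio}. Sorting the $\tau'$ by the pair $(V,y)$ gives $O(\log\lambda)$ classes, and it suffices to treat one. In this class,
\begin{equation}\label{growth}
\U(\tau')\gtrsim y^{1/i}\,\U(\tau)\geq y^{1/d}\,\U(\tau).
\end{equation}

\subsubsection*{Step 2: decoupling one class}
We first decouple into $y\ell$-caps. If $y=K$ there is only one. If $y<K$, all frequencies of the class satisfy $|\pi_Vk|\lesssim y\ell$. As $V\neq0$, Lemma~\ref{lemBD}(ii) applies and the cost is $\les1$.

Each $y\ell$-cap contains $O(y^{d-1})$ of the $\tau'$. By Lemma~\ref{lemBD}(i), separating them costs $\les y^{(d-1)\beta}$. By \eqref{growth} this is $\les(\U(\tau')/\U(\tau))^{d(d-1)\beta}$, which proves \eqref{step}.
\end{proof}

Interpolation between $L^2$ and $L^\infty$ gives $\|f_\theta\|_p^2\leq N_\theta^\alpha\|f_\theta\|_2^2$. So Lemma~\ref{lemBD}(i) and Theorem~\ref{thmdec} yield, for any family $\F$,
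\begin{align}
\|P_\F\|_{2\to p}^2&\les(\#\F)^\beta\max_{\theta\in\F}N_\theta^\alpha&&(p\geq p_{ST}),\label{plain}\\
\|P_\F\|_{2\to p}^2&\les\max_{\theta\in\F}U_\theta^{d(d-1)\beta}N_\theta^\alpha&&(p_{ST}\leq p\leq p^*).\label{weighted}
\end{align}
Taking $p=p_{ST}$, we record that
\begin{equation}\label{kappadec}
\kappa_\F(E)\les(N|E|)^{\frac2{d+1}}\qquad\text{if $N_\theta\lesssim N$ for all }\theta\in\F.
\end{equation}

\begin{cor}\label{corLandau}
If $v\geq1$, then \eqref{conj} holds with $\epsilon$-loss for all $p$.
\end{cor}

\begin{proof}
Let $p_{ST}\leq p\leq p^*$. By \eqref{mink}, $N_\theta\lesssim v+(L/U_\theta)^{d-1}$. Inserting this in \eqref{weighted} gives a sum of two powers of $U_\theta$, so we need only evaluate at $U_\theta=1$ and $U_\theta=D^{1/d}$. Since $1\leq v\leq L^{d-1}$, this produces the two terms in \eqref{terms}. The first dominates at $p_{ST}$ and the second at $p^*$, so the other $p$ follow.
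\end{proof}

\section{Caps with many points below the threshold}

In this section $v\leq1$ and $L>1$. Define $\eta\in[0,1)$ and $b$ by
\begin{equation}\label{eta}
\log_L\lambda=d+1+\frac{(d-1)\eta}{1-\eta},\qquad b=d-\eta.
\end{equation}
Then $D^{d-1}=\delta^{-b}$. As $v=\delta L^{d-1}$, the terms in \eqref{terms} are equal when $\alpha=b\beta$. The ratio $\alpha/\beta$ decreases from $\infty$ to $d-1$ on $(p_{ST},p^*]$, so this defines a critical exponent $p_c$ in that interval. The conjecture for $p_c$ implies it for all $p$.

\begin{thm}\label{thmmany}
Suppose that $\eta\leq\frac{d-2}{4(d-1)}$. Let $P_{\rm many}$ project onto the caps with
\begin{equation}\label{Nstar}
N_\theta>N_*=C_1L^{\frac{(d-1)\eta}{1+\eta}}.
\end{equation}
Then $\|P_{\rm many}\|_{2\to p}^2\les L^{(d-1)\alpha}$ for $p=p_c$.
\end{thm}

\begin{proof}
All these caps have rank between $1$ and $d-1$. If the rank is at most $d-2$, then $U_\theta\lesssim LN_\theta^{-1/(d-2)}$ by \eqref{mink}. Since $\frac{d(d-1)}{d-2}\geq d+1$,
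$$
U_\theta^{d(d-1)}N_\theta^b\lesssim L^{d(d-1)}N_\theta^{-1-\eta}\leq L^{(d-1)b},
$$
and \eqref{weighted} gives the required bound for such caps.

It remains to treat, for each $N=2^jN_*\lesssim L^{d-1}$, the family $\F$ of caps of rank $d-1$ with $N<N_\theta\leq2N$. Put $H=L^{d-1}/N\gtrsim1$. From $N\geq N_*$ and $v\leq1$ we get
\begin{equation}\label{H}
H^\eta\leq N,\qquad H^{1+\eta}\leq L^{d-1},\qquad H\leq L^d\leq D.
\end{equation}
By \eqref{plain}, any $O(H^b)$ caps of $\F$ contribute $\les(HN)^\alpha=L^{(d-1)\alpha}$. We will discard such a subfamily twice, keeping the name $\F$ for the rest.

\subsubsection*{Step 1: counting}
Write $V_\theta=w^\perp$ with $w\in\Gamma^*$ primitive, so that $h(V_\theta)\sim|w|$. By \eqref{covol} and \eqref{mink},
\begin{equation}\label{w}
|w|\lesssim H,\qquad|w\wedge k_\theta|\lesssim LH.
\end{equation}
A given $w$ with $|w|\sim q$ therefore belongs to $O((H/q)^{d-1})$ caps. There are $O(q^d)$ such $w$, and they account for $O(H^{d-1}q)$ caps. Hence $\#\F\lesssim H^d$, and after discarding $O(H^b)$ caps we have $|w|\geq H^{1-\eta}$ throughout. Sums over $q$ below are dyadic, with $H^{1-\eta}\lesssim q\lesssim H$.

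Let $n$ be the largest number of points $k_\theta$, $\theta\in\F$, in a ball of radius $\sqrt{\lambda L}$. By \eqref{w} and $H\leq D$, the corresponding $w$ of size $q$ lie within $O(1+qD^{-1/2})$ of one line. So
\begin{equation}\label{n}
n\lesssim\sum_q(H/q)^{d-1}q\,(1+qD^{-1/2})^{d-1}\lesssim H^{1+(d-2)\eta}+H^dD^{-\frac{d-1}2}.
\end{equation}

For $u\in\Gamma\setminus\{0\}$, let $\nu(u)=\#\{\theta\in\F:u\in R_\theta\}$, and let $u_0$ be a primitive vector parallel to $u$. The relevant $w$ lie in $\Gamma^*\cap u^\perp$. This lattice has covolume $\sim|u_0|$ and successive minima $\gtrsim1$, so it has $O(q^{d-1}/|u_0|+q^{d-2})$ points of size $q$. Therefore
$$
\nu(u)\les H^{d-1}|u_0|^{-1}+H^{d-2+\eta},\qquad\text{whence}\qquad\nu(u)^2\les H^{2d-2}|u_0|^{-2}+H^{d-2+\eta}\nu(u).
$$
Now $\sum_{0<|u|\lesssim L}|u_0|^{-2}\les L^{d-2}$ and $\sum_u\nu(u)\lesssim NH^d$. Thus
\begin{equation}\label{variance}
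\sum_{u\neq0}\nu(u)^2\les NH^{2b}\zeta,\qquad\text{where}\quad\zeta=H^{2\eta-1}(L^{-1}+H^{\eta-1}).
\end{equation}

We claim that
\begin{equation}\label{gain}
n\,\zeta^{\frac{d-1}2}H^\eta\lesssim1.
\end{equation}
As $H\leq L^{d-1}$ and $\eta\leq\frac14$, we have $\zeta\lesssim H^{2\eta-\frac d{d-1}}$. The first term of \eqref{n} thus contributes $\lesssim H^{2(d-1)\eta-\frac{d-2}2}$ to \eqref{gain}, which is $O(1)$ by hypothesis. The second term of \eqref{n} only matters if $H\geq D^{1/2}\geq L^{3/2}$. In that case $\zeta\lesssim H^{2\eta-1}/L$, and the square of its contribution is $\lesssim H^{d+1+2d\eta}\lambda^{1-d}$. This is at most $1$ by \eqref{H} and \eqref{eta}, because
$$
\frac{d+1+2d\eta}{1+\eta}=d+1+\frac{(d-1)\eta}{1+\eta}\leq\log_L\lambda.
$$

\subsubsection*{Step 2: the set where the kernel can be large}
Consider the Fej\'er kernels
$$
\Phi_\theta(x)=\frac1{\#(\Gamma\cap\frac12R_\theta)}\Big|\sum_{u\in\Gamma\cap\frac12R_\theta}e(u\cdot x)\Big|^2,\qquad\Phi=\sum_{\theta\in\F}\Phi_\theta.
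$$
We have $0\leq\Phi_\theta\leq2N$. The Fourier coefficients of $\Phi_\theta$ lie in $[0,1]$, vanish off $R_\theta$, and are $\gtrsim1$ on $\frac14R_\theta$. The mean of $\Phi$ is $\#\F\lesssim NH^b$, by \eqref{H}, and $\|\Phi-\#\F\|_2^2$ is at most the sum in \eqref{variance}.

Tile $\T$ by congruent parallelepipeds $Q$ with sides $\sim1/L$. Call $Q$ \emph{bad} if $\sup_Q\Phi>2\#\F+NH^b$. As $\Phi$ has frequencies $O(L)$, the Plancherel--P\'olya inequality gives
$$
\sum_{Q\text{ bad}}|Q|\sup_Q\Phi\lesssim\frac1{NH^b}\sum_Q|Q|\sup_Q|\Phi-\#\F|^2\lesssim\frac{\|\Phi-\#\F\|_2^2}{NH^b}\les H^b\zeta.
$$
The same bound holds for the integral of $\Phi$ over the $2/L$-neighbourhood of the bad cells. Indeed, each bad cell has $O(1)$ neighbours, and on a cell which is not bad the supremum is smaller.

Fix a small $\epsilon>0$; factors $\lambda^{O(\epsilon)}$ will be absorbed in $\les$. Take the indicator function of the $1/L$-neighbourhood of the bad cells. Convolve it with a nonnegative Schwartz approximate identity at scale $(\lambda^\epsilon L)^{-1}$ whose Fourier transform has compact support. The result $\chi$ has frequencies $O(\lambda^\epsilon L)$, and
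$$
0\leq\chi\leq1,\qquad(1-\chi)\Phi\lesssim NH^b,\qquad\int\chi\Phi\les H^b\zeta.
$$
Discard the $\lceil H^b\rceil$ caps for which $\int\chi\Phi_\theta$ is largest. Any remaining cap has $\int\chi\Phi_\theta\les\zeta$.

\subsubsection*{Step 3: conclusion}
Let $G_\theta=e(k_\theta\cdot x)\Phi_\theta$, and let $g$ be supported on $E$ with $\|g\|_2=1$. Then
$$
\|P_\F g\|_2^2\lesssim\Big\langle\sum_{\theta\in\F}G_\theta*g,g\Big\rangle.
$$
The kernel $(1-\chi)\sum G_\theta$ is $O(NH^b)$, so it contributes $O(NH^b|E|)$.

The Fourier coefficients of $\chi G_\theta$ are $\les\zeta$, and they are supported within $O(\lambda^\epsilon L)$ of $k_\theta$. Group the caps according to which cube of side $\ell=\sqrt{\lambda^{1+\epsilon}L}$ contains $k_\theta$. Convolution with the sum of the $\chi G_\theta$ in one group has norm $\les\zeta$ on $L^2$, and $\les nN$ from $L^1$ to $L^\infty$. By interpolation and \eqref{gain}, its norm from $L^{p_{ST}'}$ to $L^{p_{ST}}$ is
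$$
\les\big(nN\zeta^{\frac{d-1}2}\big)^{\frac2{d+1}}\lesssim(NH^{-\eta})^{\frac2{d+1}}.
$$
Lemma~\ref{lemBD}(iii) gives the same bound for the sum over all groups. Hence
$$
\kappa_\F(E)\les(NH^{-\eta}|E|)^{\frac2{d+1}}+NH^b|E|.
$$
In \eqref{mean}, pair the first term with the trivial bound $\kappa_\F(E)\lesssim NH^d|E|$, and the second with \eqref{kappadec}. Since $\alpha=b\beta\geq2\beta$, we get
$$
\kappa_\F(E)\les N^\alpha\big(H^{d\beta-\eta(\alpha-\beta)}+H^{b\beta}\big)|E|^\alpha\lesssim(NH)^\alpha|E|^\alpha.
$$
The theorem follows from \eqref{restricted}.
\end{proof}

\section{Concentration on small sets}

\subsection{Averages of Weyl sums}
For a lattice $\Lambda\subset\R^d\times\R^d$, let $\mathfrak a(\Lambda)=\max_V1/h(V)$, the maximum being over all rational subspaces. By Minkowski's second theorem, any unit ball contains $O(\mathfrak a(\Lambda))$ points of $\Lambda$. The group $\mathrm{SL}_2(\R)$ acts on $\R^d\times\R^d$, and we write
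$$
a_r(x,y)=(rx,y/r),\qquad u_s(x,y)=(x+sy,y).
$$
Note that $a_r$ changes any covolume by a factor of at most $\max(r,1/r)^d$. The next lemma is a variant of the moment estimate in \cite{BGHM}. Since we can afford an $\epsilon$-loss, it has a short proof by the method of \cite{EMM}.

\begin{lem}\label{lemmoment}
For $r\geq1$ we have $\int_{-1/2}^{1/2}\mathfrak a(a_ru_s\Lambda)^{2/d}\,ds\lesssim_\epsilon r^\epsilon\mathfrak a(\Lambda)^{2/d}$, uniformly in $\Lambda$.
\end{lem}

\begin{proof}
We first show that, uniformly in $K\geq1$ and $0\neq z\in\bigwedge^i\R^{2d}$,
\begin{equation}\label{linear}
\int_{-1}^1|a_Ku_sz|^{-2/d}\,ds\lesssim|z|^{-2/d}.
\end{equation}
All weights of this representation are at most $d$. Projecting onto an irreducible summand, we may assume that $z\in\operatorname{Sym}^j\R^2$ with $j\leq d$. Then $z$ is a product of $j$ vectors $(x,y)\in\mathbb C^2$, and the norm of such a product is comparable to the product of the norms. H\"older's inequality reduces \eqref{linear} to
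$$
\int_{-1}^1\frac{ds}{K^2|x+sy|^2+K^{-2}|y|^2}\lesssim\frac1{|x|^2+|y|^2}.
$$
This is clear if $|x|\geq2|y|$. Otherwise, the integral over $\R$ is at most $\pi/|y|^2$.

Now fix a large $K$, and put $M=K^{2d+1}$ and $F(\Lambda)=\max_VM^{(\dim V)^2}/h(V)$. Thus $F\sim_K\mathfrak a$. For $|s|\leq1$ the map $a_Ku_s$ changes covolumes by a factor $O(K^d)$. So if $a_Ku_sV$ attains the maximum for $a_Ku_s\Lambda$, then $V$ attains it for $\Lambda$ up to a factor $O(K^{2d})<M$. By Lemma~\ref{lemunique}, with $c=1/F(\Lambda)$ and $U=1$, there are at most $2d+1$ such $V$. Applying \eqref{linear} to each,
$$
\int_{-1}^1F(a_Ku_s\Lambda)^{2/d}\,ds\leq CF(\Lambda)^{2/d},
$$
with $C$ independent of $K$.

Iterate this $n$ times. We have $a_Ku_{s_n}\cdots a_Ku_{s_1}=a_{K^n}u_{s_1+s'}$, where $|s'|\leq\frac12$ and $s'$ does not depend on $s_1$. Therefore $\int_{-1/2}^{1/2}F(a_{K^n}u_s\Lambda)^{2/d}\,ds\leq C^nF(\Lambda)^{2/d}$. It remains to choose $K^\epsilon\geq C$ and $K^n\leq r<K^{n+1}$.
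\end{proof}

For a fixed $\psi\in C_c^\infty(\R^d)$, let
$$
W_\ell(t)=\sup_{x,\xi}\Big|\sum_{k\in\Gamma}\psi\Big(\frac{k-\xi}\ell\Big)e(t|k|^2+k\cdot x)\Big|.
$$

\begin{lem}\label{lemWeyl}
If $d\geq4$, $1\leq\ell\leq\lambda$ and $0<T\lesssim1$, then
$$
\int_{|t|\sim T}W_\ell(t)\,dt\les\ell^{d-2}T^{\frac d2-1}+T^{1-\frac d2}.
$$
The first term dominates when $T\geq1/\ell$.
\end{lem}

\begin{proof}
Let $\Lambda=\Gamma^*\times2\Gamma$. Weyl differencing and Poisson summation give
$$
W_\ell(t)^2\lesssim\ell^d\sum_{k\in\Gamma,\ |k|\lesssim\ell}\ \sum_{w\in\Gamma^*}(1+\ell|w+2tk|)^{-d-1}\lesssim\ell^d\,\mathfrak a(a_\ell u_t\Lambda).
$$
For $|t|\sim T$, the lattice $\Lambda_t=a_{1/T}u_t\Lambda$ consists of the vectors $((w+2tk)/T,2Tk)$. Those which are nonzero have length $\gtrsim1$. Indeed, if $T|k|$ is small, the first component is $\gtrsim1/T$ when $w\neq0$ and $\gtrsim|k|$ when $w=0$. Hence $\mathfrak a(\Lambda_t)\lesssim1$.

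If $\ell T\leq1$, then $\mathfrak a(a_\ell u_t\Lambda)=\mathfrak a(a_{\ell T}\Lambda_t)\lesssim(\ell T)^{-d}$, so $W_\ell(t)\lesssim T^{-d/2}$.

If $\ell T>1$, we use the identity $a_\ell u_{t+sT^2}\Lambda=a_{\ell T}u_s\Lambda_t$. For $|s|\leq\frac12$ this lattice has $\mathfrak a\lesssim(\ell T)^d$, so that $\mathfrak a^{1/2}\lesssim(\ell T)^{d/2-2}\mathfrak a^{2/d}$. By Lemma~\ref{lemmoment}, the average of $W_\ell$ on the interval of length $T^2$ centred at $t$ is $\les\ell^{d/2}(\ell T)^{d/2-2}$. Summing over $O(1/T)$ intervals finishes the proof.
\end{proof}

\subsection{The concentration estimate}

\begin{thm}\label{thmconc}
Let $d\geq4$ and $|E|=X\lambda^{-d}$, where $1\leq X\leq\lambda^{\frac{d-2}3}$. Then
$$
\kappa(E)\les\lambda^{-2}\big(\lambda\delta X^{\frac2{d+1}}+X^{\frac2{d-2}}\big).
$$
\end{thm}

\begin{proof}
We sort the points of $E$ by density, and choose a different majorant of $P_{\lambda,\delta}$ for each class.

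\subsubsection*{Step 1: sorting}
Let $Y$ and $R$ denote powers of two. Call the ball $B(x,R/\lambda)$ \emph{$Y$-heavy} if
$$
R\geq Y\qquad\text{and}\qquad|E\cap B(x,R/\lambda)|\geq YR^{\frac{d-1}2}\lambda^{-d}.
$$
This forces $Y\leq X^{2/(d+1)}$ and $R^{(d-1)/2}\leq X$. To $x\in E$ assign the largest $Y\geq2$ for which it is the centre of a $Y$-heavy ball, and the least corresponding $R$. If there is none, assign $Y=R=1$.

As $\kappa$ is subadditive, it suffices to treat one of the resulting $O(\log^2\lambda)$ classes $E'$. By maximality of $Y$,
\begin{equation}\label{sparse}
|E\cap B(x,R'/\lambda)|\lesssim Y(R')^{\frac{d-1}2}\lambda^{-d}\qquad(x\in E',\ R'\geq Y).
\end{equation}
If $Y\geq2$, a maximal disjoint family of heavy balls shows that $E'$ is covered by at most
\begin{equation}\label{Z}
Z=XY^{-1}R^{-\frac{d-1}2}
\end{equation}
balls of radius $2R/\lambda$. Fix $g$ supported on $E'$ with $\|g\|_2=1$.

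\subsubsection*{Step 2: windows of width one}
We claim that
\begin{equation}\label{unit}
\|P_{\rho,1}g\|_2^2\les Y/\lambda\qquad\text{for }\rho\sim\lambda.
\end{equation}
Let $\omega_\rho$ be surface measure on the sphere of radius $\rho$. Take $\varphi\in C_c^\infty(\R^d)$ with small support, $\widehat\varphi\geq0$, and $\widehat\varphi\geq1$ on $B(0,2)$. A multiple of $\omega_\rho*\widehat\varphi$ majorizes the symbol of $P_{\rho,1}$. Its kernel is a multiple of $\varphi\,\check\omega_\rho$, which we split smoothly into dyadic pieces.

The piece with $|x|\lesssim Y/\lambda$ has symbol $O(Y/\lambda)$, since this symbol is $\omega_\rho$ averaged at scale $\lambda/Y$. The piece with $|x|\sim R'/\lambda$, $R'\geq Y$, is $O(\lambda^{d-1}(R')^{-\frac{d-1}2})$ pointwise. By \eqref{sparse} and Schur's test it has norm $O(Y/\lambda)$ on $L^2(E')$. Summing gives \eqref{unit}.

\subsubsection*{Step 3: widening the window}
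Put
$$
T_0=X^{-\frac2{d-2}}\geq\lambda^{-2/3},\qquad\mu=\max\{\lambda\delta,\,(YT_0)^{-1}\}\leq\lambda.
$$
Since $Y\leq X^{2/(d+1)}$, it is enough to prove that $\|P_{\lambda,\delta}g\|_2^2\les\mu Y\lambda^{-2}$.

Choose a Schwartz function $\phi\geq\mathbf 1_{[-3,3]}$ with $\widehat\phi$ compactly supported. The symbol of $P_{\lambda,\delta}$ is at most
$$
\phi\Big(\frac{|k|^2-\lambda^2}\mu\Big)=\mu\int\widehat\phi(\mu t)\,e\big(t(|k|^2-\lambda^2)\big)\,dt=m_0(k)+\sum_Tm_T(k).
$$
Here the integral is split smoothly into the range $|t|\lesssim1/\lambda$ and dyadic ranges $|t|\sim T$, with $1/\lambda\leq T\lesssim1/\mu\leq YT_0$. For every $J$,
$$
|m_0(k)|\lesssim_J\frac\mu\lambda\Big(1+\frac{||k|^2-\lambda^2|}\lambda\Big)^{-J},\qquad|m_T(k)|\lesssim_J\big(1+T||k|^2-\lambda^2|\big)^{-J}.
$$
By \eqref{unit}, $|\langle\Op(m_0)g,g\rangle|\les\mu Y\lambda^{-2}$.

For $T\lesssim T_0$, insert a smooth cutoff to $|k|\lesssim\lambda$ in $m_T$, at negligible cost. Lemma~\ref{lemWeyl} with $\ell=\lambda$ bounds the kernel, and so
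$$
|\langle\Op(m_T)g,g\rangle|\les\mu\lambda^{d-2}T_0^{\frac d2-1}|E|=\mu\lambda^{-2}.
$$
If $Y=1$ this covers all $T$.

\subsubsection*{Step 4: the remaining times}
Let $Y\geq2$ and $T_0\leq T\lesssim YT_0$, and put $\ell=\lambda/R\geq1$. Choose $\psi\geq0$ so that the functions $\psi_\xi=\psi((\cdot-\xi)/\ell)$, $\xi\in\ell\Z^d$, satisfy $\sum\psi_\xi^3=1$. With $g_\xi=\Op(\psi_\xi)g$,
$$
|\langle\Op(m_T)g,g\rangle|\leq\sum_\xi\|\Op(m_T\psi_\xi)\|_{1\to\infty}\|g_\xi\|_1^2.
$$
Since $T\lambda\geq\lambda^{1/3}$, we may restrict to $||\xi|-\lambda|\lesssim\ell$ at negligible cost. For these $\xi$, \eqref{unit} gives
$$
\sum_\xi\|g_\xi\|_2^2\les\ell Y/\lambda=Y/R,
$$
a bound which is trivial if $\ell\sim\lambda$. Also $g_\xi$ is negligible at distance more than $\lambda^\epsilon/\ell$ from $E'$. So by \eqref{Z}, $\|g_\xi\|_1^2\les Z\ell^{-d}\|g_\xi\|_2^2$ up to a negligible error. Lemma~\ref{lemWeyl} now yields
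$$
|\langle\Op(m_T)g,g\rangle|\les\mu Y\lambda^{-2}\cdot ZR\big(T^{\frac d2-1}+(\ell^2T)^{1-\frac d2}\big).
$$
Finally, $T_0^{\frac d2-1}=1/X$, $Y\leq R$ and $R^{\frac{d-1}2}\leq X$. Hence
$$
ZR\,T^{\frac d2-1}\lesssim Y^{\frac{d-4}2}R^{-\frac{d-3}2}\leq1,\qquad ZR\,(\ell^2T)^{1-\frac d2}\leq X^2R^{\frac{d-1}2}\lambda^{2-d}\leq X^3\lambda^{2-d}\leq1.
$$
Summing over $T$ completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\subsection{A bound with a free parameter}
By Corollary~\ref{corLandau}, we may assume $v\leq1$ in Theorems~\ref{thmall}--\ref{thmlarge}. Given any $N_*\geq C_1$, write $P_{\lambda,\delta}=P_{\rm few}+P_{\rm many}$, according as $N_\theta\leq N_*$ or $N_\theta>N_*$.

\begin{prop}\label{propmain}
Let $d\geq4$ and $v\leq1$. For $p\geq p_{ST}$,
\begin{equation}\label{few}
\|P_{\rm few}\|_{2\to p}^2\les\delta\lambda^{\sigma(p)}+N_*^{\frac2{d+1}}\lambda^{\frac23(d-1)\beta}.
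\end{equation}
If moreover $p\leq p^*$ and $\alpha\leq d\beta$, then
\begin{equation}\label{many}
\|P_{\rm many}\|_{2\to p}^2\les L^{d(d-1)\beta}N_*^{\alpha-d\beta}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{many}, insert $U_\theta^{d-1}\lesssim L^{d-1}/N_\theta$, from \eqref{mink}, in \eqref{weighted}.

For \eqref{few} we use \eqref{restricted}. Write $|E|=X\lambda^{-d}$ and $X_0=\lambda^{(d-2)/3}$, and note that
$$
\delta\lambda^{\sigma(p)}|E|^\alpha=\delta\lambda^{-1}X^\alpha,\qquad\lambda^{\frac23(d-1)\beta}|E|^\alpha=\lambda^{-4/3}(X/X_0)^\alpha,\qquad\frac2{d+1}\leq\alpha\leq1.
$$
If $X\geq X_0$, the bound \eqref{kappadec} equals $N_*^{2/(d+1)}\lambda^{-4/3}(X/X_0)^{2/(d+1)}$, which suffices.

If $1\leq X\leq X_0$, apply Theorem~\ref{thmconc}. Its first term is at most $\delta\lambda^{-1}X^\alpha$. Its second term is at most $\lambda^{-2}X^\alpha$ if $\alpha\geq\frac2{d-2}$, and at most $\lambda^{-4/3}(X/X_0)^\alpha$ otherwise.

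Finally, the kernel of $P_{\lambda,\delta}$ has size $\sim\#(\Gamma\cap S)$ on a ball of radius $\sim1/\lambda$. So the case $X=1$ of Theorem~\ref{thmconc} shows that $\#(\Gamma\cap S)\les\delta\lambda^{d-1}$. For $X\leq1$ this gives $\kappa(E)\les\delta\lambda^{-1}X\leq\delta\lambda^{-1}X^\alpha$.
\end{proof}

\subsection{From Proposition~\ref{propmain} to Theorems~\ref{thmall}, \ref{thmlarge} and~\ref{thmres}}

\begin{proof}[Proof of Theorem~\ref{thmall}]
The hypothesis says that $\log_L\lambda\leq\frac{5d+1}4$. In the notation \eqref{eta}, this is $\eta\leq\frac{d-3}{5d-7}$, which implies $\eta\leq\frac{d-2}{4(d-1)}$. Take $p=p_c$ and $N_*$ as in \eqref{Nstar}. Theorem~\ref{thmmany} handles $P_{\rm many}$. By \eqref{few}, it remains to check that
$$
N_*^{\frac2{d+1}}\lambda^{\frac23(d-1)\beta}\lesssim L^{(d-1)b\beta}.
$$
Since $\frac2{d+1}=(b-\frac{d-1}{d+1})\beta$, this follows from
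$$
\frac23\log_L\lambda\leq b-\frac\eta{1+\eta}\Big(b-\frac{d-1}{d+1}\Big)=\frac{d-\frac{2\eta}{d+1}}{1+\eta}.
$$
The left-hand side is at most $\frac{5d+1}6$. The right-hand side decreases in $\eta$, so it is at least
$$
\frac{5d^2-7d-2}{6d-10}=\frac{5d+1}6+\frac{d-1}{3(6d-10)}.
$$
This proves the conjecture at $p_c$, and hence for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlarge}]
Take $N_*=C_1$. At $p=p^*$ we have $\beta=\frac2{d(d-1)}$ and $\alpha=(d-1)\beta$. So \eqref{many} gives $\|P_{\rm many}\|_{2\to p^*}^2\les\lambda\delta=\delta\lambda^{\sigma(p^*)}$. Extend this to $p\geq p^*$ by Bernstein's inequality, and add \eqref{few}. The last assertion holds because $\frac23(d-1)\beta\leq\sigma(p)-1$ for $p\geq\frac{2(d-2)}{d-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmres}]
We may assume $\gamma$ is so small that $\delta_0=\lambda^{-1+\frac4{3d}+\gamma}$ is below Landau's threshold. Apply Proposition~\ref{propmain} with $\delta=\delta_0$ and $N_*=\lambda^\gamma$. At $p=p^*$, the last term of \eqref{few} and the bound \eqref{many} are both smaller than $\lambda\delta_0$ by a power of $\lambda$. By continuity there is a fixed $p_1\in(p_{ST},p^*)$ such that, for all large $\lambda$,
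\begin{equation}\label{p1}
\|P_{\lambda,\delta_0}\|_{p_1'\to p_1}\les\delta_0\lambda^{\sigma(p_1)}.
\end{equation}

By \cite{DKS}, conjugation and compactness, it suffices to prove \eqref{res} for $x$ large and $0<y\leq1$. Write $(x+iy)^2=\lambda^2+i\mu$, so that $\lambda\delta_0\lesssim\mu\leq3\lambda$. The resolvent at $\lambda^2+4i\lambda$ is bounded by \cite{DKS}. With $s=\lambda^2-|k|^2$, the difference of the two resolvents has symbol
$$
-2\pi i\int_0^\infty\big(e^{-2\pi\mu t}-e^{-8\pi\lambda t}\big)e(ts)\,dt=r_0(k)+r_1(k),
$$
where we split the integral smoothly into $t\lesssim1/\lambda$ and $t\gtrsim1/\lambda$. The integrand vanishes at $t=0$, so integration by parts gives
$$
|r_0|\lesssim\lambda^{-1}(1+|s|/\lambda)^{-2},\qquad|r_1|\lesssim_J(\mu+|s|)^{-1}(1+|s|/\lambda)^{-J}.
$$
Summing Sogge's bound $\|P_{\rho,1}\|_{(p^*)'\to p^*}\lesssim1+\rho$ over integers $\rho\geq0$ shows that $\Op(r_0)$ is bounded from $L^{(p^*)'}$ to $L^{p^*}$.

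For $r_1$, the frequencies with $|k|\notin[\lambda/2,2\lambda]$ contribute negligibly. Summing \eqref{p1} over windows gives the first bound below, and Lemma~\ref{lemWeyl} gives the second:
$$
\|\Op(r_1)\|_{p_1'\to p_1}\les\lambda^{\sigma(p_1)-1},\qquad\|\Op(r_1)\|_{1\to\infty}\les\lambda^{\sigma(\infty)-1}\mu^{1-\frac d2}.
$$
Since $\sigma(p^*)=1$, interpolation bounds $\|\Op(r_1)\|_{(p^*)'\to p^*}$ by a negative power of $\lambda$. This proves \eqref{res}.

The imaginary part of $((\lambda+i\delta)^2-|k|^2)^{-1}$ has constant sign, and has size $\gtrsim(\lambda\delta)^{-1}$ on $S$. So \eqref{res} gives \eqref{conj} at $p^*$, and Bernstein's inequality gives it for larger $p$.
\end{proof}

\subsection{The case $d=3$: proof of Theorem~\ref{thm3}}
Here we replace Theorem~\ref{thmconc} by a pointwise bound on the kernel, in the manner of \cite{BSSY,H,GMP}. Van der Corput's fourth derivative test \cite[Theorem~5.13]{T} states that if $|F^{(4)}|\sim\varrho$ on an interval $I$ of length $O(M)$, $M\geq1$, then
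$$
\Big|\sum_{j\in I\cap\Z}e(F(j))\Big|\lesssim M\varrho^{1/14}+M^{3/4}\varrho^{-1/14}.
$$

Take $\varphi$ as in the proof of \eqref{unit}. A multiple of $\delta^{-2}\omega_\lambda*\widehat\varphi(\cdot/\delta)$ majorizes the symbol of $P_{\lambda,\delta}$. Its kernel is a multiple of the $\Gamma^*$-periodization of
$$
\lambda\delta\,\varphi(\delta y)\,\frac{\sin(2\pi\lambda|y|)}{|y|}.
$$
Split this smoothly into dyadic pieces. The piece with $|y|\lesssim1$ has symbol $O_J(\delta(1+||k|-\lambda|)^{-J})$. By Sogge's bound, its $L^{p'}\to L^p$ norm is $O(\delta\lambda^{\sigma(p)})$ for $p\geq p_{ST}$.

Split the piece with $|y|\sim M$, $1\leq M\lesssim1/\delta$, into $O(1)$ parts supported in balls of radius a small multiple of $M$. For each ball choose a primitive $w\in\Gamma^*$ of bounded length which is nearly orthogonal to all its points. Then $|\partial_t^4\,\lambda|y+tw||\sim\lambda M^{-3}$ in the ball. Apply the test and partial summation on each of $O(M^2)$ lines in the direction $w$. As $M\leq\lambda^{4/5}$, the first term of the test dominates, and the periodization is $O(\lambda\delta M^2(\lambda M^{-3})^{1/14})$. Summing over $M$ gives
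$$
\kappa(E)\lesssim\delta\lambda^{\sigma(p)}|E|^\alpha+A|E|,\qquad A=\lambda^{15/14}\delta^{-11/14}.
$$

The hypothesis $\delta\geq\lambda^{-70/139}$ means that $\eta\leq\frac1{70}$. Take $p=p_c$ and $N_*$ as in \eqref{Nstar}, so that Theorem~\ref{thmmany} handles $P_{\rm many}$. The last display, together with \eqref{kappadec}, \eqref{mean} and \eqref{restricted}, yields
$$
\|P_{\rm few}\|_{2\to p}^2\les\delta\lambda^{\sigma(p)}+(N_*^{b-1}A)^\beta.
$$
We need $N_*^{b-1}A\lesssim L^{2b}=L^{6-2\eta}$. Now $N_*^{b-1}\lesssim L^{4\eta}$, and $\log_LA=\frac{41}7+\frac{26\eta}{7(1-\eta)}$ by \eqref{eta}. So it suffices that
$$
6\eta+\frac{26\eta}{7(1-\eta)}\leq\frac17,
$$
which holds for $\eta\leq\frac1{70}$. \qed

\end{document}
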